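\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\title{A Motzkin--Straus Bound on the Lagrangian of Hypergraphs with $m$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For all $t\geq r\geq 3$, we prove that an $r$-uniform hypergraph with at most $\binom tr+\binom{t-1}{r-1}$ edges has Lagrangian at most $\binom tr t^{-r}$, with equality exactly when it contains $K_t^r$. This settles the Frankl--F\"uredi conjecture on its whole principal range, as well as two conjectures of Peng and Zhao. We also prove the Frankl--F\"uredi conjecture for $3$-uniform hypergraphs with any number of edges. Both bounds were known only when the number of edges is sufficiently large in terms of $r$.
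\end{abstract}

\textsl{keywords:} Lagrangian, Uniform hypergraph, $\alpha$-normal labeling, Frankl--F\"uredi conjecture, Motzkin--Straus theorem

\section{History}
For an $r$-uniform hypergraph (or $r$-graph) $H$ on $[n]$, write $x_f=\prod_{v\in f}x_v$ and $P_H(\x)=\sum_{f\in E(H)}x_f$. The Lagrangian $\lambda(H)$ is the maximum of $P_H(\x)$ over nonnegative vectors with sum $1$. How large can it be if $H$ has $m$ edges? In 1965, Motzkin and Straus \cite{MS} showed that the Lagrangian of a graph equals that of its largest clique. In 1989, Frankl and F\"uredi \cite{FF} conjectured that for every $r$ the maximum is attained by $C_{r,m}$, which consists of the first $m$ sets of size $r$ in colexicographic order. The conjectured value is $\lambda(K_t^r)=\binom trt^{-r}$ throughout the \emph{principal range}
\begin{equation}\label{range}
\binom tr\leq m\leq\binom tr+\binom{t-1}{r-1}.
\end{equation}
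For $r=3$, Talbot \cite{Talbot} verified the conjecture for all but the last $t$ values in this range. For $r\geq4$, Tyomkyn \cite{Tyomkyn} verified it for all but $O_r(t^{r-2})$ of the values, and Lei and Lu \cite{LeiLu} for all but $O_r(t^{r-7/3})$. Gruslys, Letzter, and Morrison \cite{GLM1,GLM2} proved it on \eqref{range} when $t$ is sufficiently large in terms of $r$, and for $r=3$ when $m$ is sufficiently large. They also found counterexamples outside the principal range for every $r\geq4$.

Much less is known when $r$ and $t$ are both arbitrary. Bai and Lu \cite{BaiLu} proved that $K_t^r$ has the largest spectral radius among $r$-graphs with $\binom tr$ edges. Lu \cite{Lu} adapted their method to prove a conjecture of Nikiforov on Lagrangians, which gives the left endpoint of \eqref{range}. Peng and Zhao \cite{PZ} proposed two conjectures for $r$-graphs $H$ whose size satisfies \eqref{range}: that $\lambda(H)=\lambda(K_t^r)$ if $H$ contains $K_t^r$, and that $\lambda(H)<\lambda(K_t^r)$ if it does not. They proved the first one for $r=3$.

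Our first theorem confirms both of these conjectures, and with them the Frankl--F\"uredi conjecture on the whole principal range.

\begin{theorem}\label{main}
For $t\geq r\geq3$, let $H$ be an $r$-graph with at most $\binom tr+\binom{t-1}{r-1}$ edges. Then $\lambda(H)\leq\binom trt^{-r}$, with equality if and only if $H$ contains $K_t^r$.
\end{theorem}

For $r=2$ the same statement follows from the Motzkin--Straus theorem. The number of edges is best possible, since one more edge raises $\lambda(C_{r,m})$; see \cite{GLM1}. Our second theorem settles the only uniformity in which the truth of the full conjecture was undecided.

\begin{theorem}\label{three}
Every $3$-graph $H$ with $m\geq1$ edges satisfies $\lambda(H)\leq\lambda(C_{3,m})$.
\end{theorem}

One step of our proof resembles the method of Bai and Lu \cite{BaiLu}. They cut a hypergraph at a vertex of extreme weight, show that many edges pass through that vertex, and combine the estimates for the two parts by an $\alpha$-normal labeling \cite{LuMan}. We cut at the lightest vertices instead of the heaviest one, and we obtain the count of edges from the optimality of the weights instead of the Kruskal--Katona theorem. The remaining part has $t+1$ vertices, and we bound it by deforming three weights at a time. The plan of reducing to $t+1$ vertices goes back to Talbot \cite{Talbot}.

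Section 2 derives the properties of the optimal weights. Section 3 develops the deformation and the functions that are monotone under it. Section 4 contains the proofs of the two theorems.

\section{Lemmas on uniform hypergraphs}
Fix $t\geq r\geq3$ and put
$$p=\frac rt,\qquad T=\binom tr,\qquad M=\binom tr+\binom{t-1}{r-1}=(1+p)T.$$

\begin{definition}
A pair $(H,\y)$ is \emph{critical} if $H$ is an $r$-graph on $[n]$ with $m\leq M$ edges, the weights $y_1\geq\cdots\geq y_n>0$ have sum $t$, and
$$P:=P_H(\y)=t^r\lambda(H)\geq T.$$
\end{definition}

Any $r$-graph with at most $M$ edges and Lagrangian at least $Tt^{-r}$ yields a critical pair: scale an optimal vector and delete the vertices of weight zero. In Lemmas \ref{label}--\ref{many}, $(H,\y)$ is a critical pair. For $v\in f\in E(H)$, set
$$\mu(f)=\frac{y_f}{P},\qquad B(v,f)=\frac{\mu(f)}{py_v}.$$
By optimality and Euler's identity, every partial derivative of $P_H$ at $\y$ equals $pP$. Hence
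$$\sum_{f\ni v}B(v,f)=1,\qquad \prod_{v\in f}B(v,f)=\alpha\,\mu(f)^{r-1},\quad\text{where }\alpha=\frac1{r^r\lambda(H)}.$$
This is the form that an $\alpha$-normal labeling takes for the Lagrangian; compare \cite{LiuLu}. We regard $\mu$ as the distribution of a random edge $f$.

\begin{lemma}\label{label}
We have $\Pr(v\in f)=py_v$ for every vertex $v$. For all $w_1,\dots,w_n\geq0$,
$$\E\, w_f\leq\Big(\frac1t\sum_vy_vw_v\Big)^r.$$
\end{lemma}
\begin{proof}
The first statement is $\sum_{f\ni v}B(v,f)=1$. The second is the definition of $\lambda(H)$, applied to the vector $(y_vw_v)$.
\end{proof}

The next proof uses the entropy approach to Lagrangians of Chao and Yu \cite{CY}.

\begin{lemma}\label{moments}
Let $\ell=\frac{\ln(1+p)}p$, $\nu=\frac{5p}{18}$, and $F(y)=y(y-1)+\nu y(y-1)^2$. Then
\begin{enumerate}
\item $\sum_vy_v\ln y_v\geq-\ell$.
\item $\sum_vF(y_v)\leq0$. In particular, $\sum_vy_v^2\leq t$.
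\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from Jensen's inequality:
$$1+p\geq\frac mP=\E\frac1{y_f}\geq\exp\Big(-p\sum_vy_v\ln y_v\Big).$$

For item 2, let $\x=\y/t$ and let $X_1,\dots,X_r$ be a uniformly random ordering of $f$. Each $X_j$ has distribution $\x$, and $x_v\leq1/r$. An ordered edge $(v_1,\dots,v_r)$ has probability $x_{v_1}\cdots x_{v_r}/(r!\lambda(H))$. For $0\leq i<r$, put
$$w_i(v)=\frac{x_v}{1-ix_v},\qquad Z_i=\sum_{v\notin\{X_1,\dots,X_i\}}w_i(v).$$
Then $\E Z_i=\sum_vw_i(v)(1-ix_v)=1$, so $\E\ln Z_i\leq0$. Compare $(X_1,\dots,X_r)$ with the random sequence whose $(i+1)$-st term is drawn from the unused vertices with probability proportional to $w_i$. Since relative entropy is nonnegative,
$$\ln(r!\lambda(H))\leq\sum_{i=0}^{r-1}\E\ln\frac{x_{X_{i+1}}Z_i}{w_i(X_{i+1})}\leq\sum_{i=1}^{r-1}\sum_vx_v\ln(1-ix_v).$$
Now $r!\lambda(H)\geq\prod_{i<r}(1-i/t)$. With $c_i=i/(t-i)$, we obtain
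$$-\sum_{i=1}^{r-1}\sum_vy_v\ln\big(1-c_i(y_v-1)\big)\leq0.$$
Differentiation shows that $-\ln(1-u)\geq u+\frac{u^2}{2(1+c_i)}$ for $-c_i\leq u<1$. Since $c_i/(1+c_i)=i/t$, it follows that
$$\sum_vy_v(y_v-1)+\frac{\sum_i ic_i}{2t\sum_ic_i}\sum_vy_v(y_v-1)^2\leq0.$$
As $c_i/i$ increases with $i$, the fraction is at least $\frac{\sum i^2}{2t\sum i}=\frac{2r-1}{6t}\geq\nu$.
\end{proof}

When $n\geq t+2$, we cut $H$ at the set $S=\{t+2,\dots,n\}$. Let $R$ be the set of edges meeting $S$, and put
$$h=y_{t+2},\qquad\beta=\sum_{v\in S}y_v,\qquad\eta=\mu(R).$$
Note that $h<1$, $h\leq\beta$, and $0<\eta\leq p\beta$. We show that $S$ has little weight and meets many edges.

\begin{lemma}\label{light}
If $n\geq t+2$, then $\beta<\frac1{1+2p}$.
\end{lemma}
\begin{proof}
Let
$$G(y)=\frac{y-1-\ln y}{(y-1)^2}=\int_0^1\frac{u\,du}{1-u+uy}.$$
The integral shows that $yG(y)$ is increasing and equals $1/2$ at $y=1$. Set $A=\frac{1-hG(h)}{1+\nu h}\in(0,1)$ and $W(y)=AF(y)-y\ln y$. Then
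$$W(y)=(1-A)(1-y)+\big(A(1+\nu y)-1+yG(y)\big)(y-1)^2.$$
So $W(y)\geq(1-A)(1-y)$ for $y\geq h$, with equality at $h$. The derivative of $W(y)/y$ is $A+2A\nu(y-1)-1/y$, which is negative on $(0,1]$. So $W(y)\geq y(1-A)(1-h)/h$ for $y\leq h$. By Lemma \ref{moments},
$$\ell\geq\sum_vW(y_v)\geq(1-A)\Big(1+\beta+\frac{\beta(1-h)}h\Big)=\frac{(h+\beta)(G(h)+\nu)}{1+\nu h}.$$
Since $\ell\leq1$, this gives $(h+\beta)G(h)+\nu\beta\leq\ell$.

Suppose that $\beta\geq\beta_0:=1/(1+2p)$, and let $h_0=\min\{h,\beta_0\}$. Then
\begin{equation}\label{hzero}
(h_0+\beta_0)G(h_0)+\nu\beta_0\leq\ell.
\end{equation}
This is clear if $h\leq\beta_0$; otherwise use $(h+\beta)G(h)\geq2hG(h)\geq2\beta_0G(\beta_0)$. Write $\epsilon=1-\beta_0\in(0,\frac23]$ and $z=1-h_0\in[\epsilon,1)$. From $G(h_0)=\sum_{k\geq0}z^k/(k+2)$ we get
$$(h_0+\beta_0)G(h_0)=1-\frac\epsilon2+\sum_{k\geq1}\frac{k-(k+1)\epsilon}{(k+1)(k+2)}z^k\geq1-\frac\epsilon2+\frac{z(2-2\epsilon-3\epsilon^2)}{12}.$$
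Here we used that the terms with $k\geq2$ are nonnegative and that $z^2\geq\epsilon z$. Also $\nu\beta_0=5\epsilon/36$, and the standard bound $\ln(1+p)\leq\frac{p(6+p)}{6+4p}$ gives $\ell\leq1-\frac{3\epsilon}{12-8\epsilon}$. Substituting into \eqref{hzero} and multiplying by $36(3-2\epsilon)$, we obtain
$$26\epsilon^2-12\epsilon+3z(6-10\epsilon-5\epsilon^2+6\epsilon^3)\leq0.$$
The left side is linear in $z$. Its values at $z=\epsilon$ and $z=1$ are
$$\epsilon\,(6-4\epsilon-15\epsilon^2+18\epsilon^3)\qquad\text{and}\qquad18-42\epsilon+11\epsilon^2+18\epsilon^3.$$
The two cubics decrease on $[0,\frac23]$, and at $\frac23$ they equal $2$ and $\frac29$. So both values are positive, a contradiction.
\end{proof}

\begin{lemma}\label{many}
If $n\geq t+2$, then $\dfrac{|R|}P\geq\dfrac{\eta^2}{(e-\frac12)ph\beta}$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{label} with $w_v=y_v$ for $v\notin S$ and $w_v=(1+\frac1{ph\beta})y_v$ for $v\in S$. Since $\sum_vy_v^2\leq t$ and $\sum_{v\in S}y_v^2\leq h\beta$, we get
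$$\E\,y_f+\frac1{ph\beta P}\sum_{f\in R}y_f^2\leq\Big(1+\frac1r\Big)^r<e.$$
By the Cauchy--Schwarz inequality, $\E\,y_f\geq P/m\geq\frac12$ and $\sum_{f\in R}y_f^2\geq(\eta P)^2/|R|$. The lemma follows.
\end{proof}

For Theorem \ref{three} we also need the following result; see \cite[Section 2.2]{LLP} for this formulation.

\begin{theorem}[Talbot \cite{Talbot}]\label{talbot}
If $\binom{n-1}3\leq m<\binom n3$, then the maximum Lagrangian of a $3$-graph with $m$ edges is attained by a $3$-graph on $n$ vertices.
\end{theorem}

\section{Lemmas on admissible functions}
Let $\sigma_k$ denote the $k$-th elementary symmetric polynomial.

\begin{definition}
A $C^1$ function $\psi$ on $(0,\infty)$ is \emph{admissible} if $\omega(Y):=Y\psi'(Y)$ is concave and $Y\mapsto\omega(1/Y)$ is convex. For $\y,\y'\in(0,\infty)^n$, we write $\y\preceq\y'$ if the two vectors have the same sum and the same product, and
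$$\sum_{f\subseteq[n],\,|f|=k}\psi(y_f)\leq\sum_{f\subseteq[n],\,|f|=k}\psi(y'_f)$$
for every $k$ and every admissible $\psi$.
\end{definition}

The functions $Y$ and $\ln^2Y$ are admissible, and admissibility survives a positive scaling of the argument or of the value. Thus $\preceq$ is a closed transitive relation, and it is preserved when the same coordinate is appended to both vectors. The positive vectors with a given sum and product form a compact set.

The following deformation is the classical one behind the equal variable method \cite{Cirtoaje}. Take three coordinates $y_1>y_2\geq y_3>0$ and replace them by the roots of $(X-y_1)(X-y_2)(X-y_3)+\epsilon X$. Their sum and product are unchanged. For small $\epsilon>0$, a check of signs at $0$, $y_2$, $\frac{y_1+y_2}2$, and $y_1$ shows that the roots are distinct and positive. While they remain so,
\begin{equation}\label{flow}
\frac{dy_i}{d\epsilon}=-\frac{y_i}{\prod_{j\neq i}(y_i-y_j)}.
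\end{equation}
So $y_1$ and $y_3$ decrease and $y_2$ increases. Since $\sigma_2(y_1,y_2,y_3)$ grows by $\epsilon$ and is bounded, the process ends with $y_1=y_2$. We call any initial part of this process a \emph{move}.

\begin{lemma}\label{move}
If $\y'$ arises from $\y\in(0,\infty)^n$ by a move, then $\y\preceq\y'$, and $\sigma_k(\y)<\sigma_k(\y')$ for $2\leq k<n$.
\end{lemma}
\begin{proof}
By \eqref{flow}, $\frac d{d\epsilon}\sum_{i=1}^3\phi(y_i)$ is minus the second divided difference of $Y\phi'(Y)$ at $y_1,y_2,y_3$. It is therefore nonnegative when $Y\phi'(Y)$ is concave. Group the $k$-sets by their part outside $\{1,2,3\}$. Each group contributes a constant, or $\sum_i\psi(Ay_i)$, or $\sum_i\psi(A/y_i)$, where $A>0$ is constant. In the last two cases $Y\phi'(Y)$ is $\omega(AY)$ or $-\omega(A/Y)$, and both are concave. Finally, $\sigma_k$ grows by $\epsilon\,\sigma_{k-2}(y_4,\dots,y_n)>0$.
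\end{proof}

For $\psi=\ln^2$, this is a case of the sum of squared logarithms inequality \cite{BNL}.

\begin{lemma}\label{end}
Let $y_1\geq\cdots\geq y_{t+1}>0$. There is a vector $\hat\y=c(1,\dots,1,a,b)$ with $0<b\leq a\leq1$ and $\y\preceq\hat\y$ such that
\begin{enumerate}
\item $cb=y_{t+1}$ and $(y_1,\dots,y_t)\preceq c(1,\dots,1,a)$, or
\item $a=b$.
\end{enumerate}
Moreover, $\sigma_r(\y)<\sigma_r(\hat\y)$ unless $\y=\hat\y$.
\end{lemma}
\begin{proof}
Among the vectors $\succeq(y_1,\dots,y_t)$, take one that maximizes $\sigma_2$. It admits no move, so up to order it is $(c,\dots,c,d)$ with $d\leq c$. For a fixed sum, $c^{t-1}d$ increases strictly with $d$ in this range. Hence $d=d(\y)$ is determined by the sum and product of the $t$ largest coordinates, and it is continuous in $\y$.

If $d(\y)\geq y_{t+1}$, then $\hat\y=(c,\dots,c,d,y_{t+1})$ satisfies item 1. Unless $\y=\hat\y$, a move within the first $t$ coordinates is possible. It increases $\sigma_r$ and does not change $c$ or $d$, so $\sigma_r(\y)<\sigma_r(\hat\y)$.

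If $d(\y)<y_{t+1}$, then $y_1>y_t$. A short move on $y_1,y_t,y_{t+1}$ gives a vector $\y'$ with larger $\sigma_r$ and with $d(\y')<\min\y'<\min\y$. Among the vectors $\y''\succeq\y'$ with $d(\y'')\leq\min\y''$, choose one with the least minimum. The same short move shows that $d(\y'')=\min\y''$. Applying the previous paragraph to $\y''$ gives item 2.
\end{proof}

For $K\geq1$, put $\zeta=K/(K+1)\in[\frac12,1)$ and define
$$\psi_K(Y)=\begin{cases}1+(K+1)\ln Y+K(1/Y-1)&\text{if }Y\leq1,\\ 1-(K-1)\ln Y+K(Y-1)&\text{if }Y\geq1.\end{cases}$$
Let $\vartheta(\zeta)=2+\frac{\ln\zeta}{1-\zeta}$ and $\gamma=\vartheta(\frac12)=2-2\ln2=0.6137\ldots$.

\begin{lemma}\label{psi}
The function $\psi_K$ is admissible and has the following properties.
\begin{enumerate}
\item $\psi_K(Y)\geq Y$. The difference $\psi_1(Y)-Y$ is nonincreasing and vanishes for $Y\geq1$.
\item The minimum of $\psi_K$ is $\vartheta(\zeta)$, attained only at $\zeta$. We have $\gamma\leq\vartheta(\zeta)\leq2\gamma\zeta$, strictly if $\zeta>\frac12$.
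\item For $\xi\geq0$, $(1+\xi)\psi_K\big(\frac1{1+\xi}\big)\leq1+\frac{K-1}2\xi^2+\frac{K+1}6\xi^3$.
\item For $\zeta\leq w<1$, $\psi_K(\zeta/w)-\vartheta(\zeta)<(K+1)\frac{(1-w)^2}{2w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\omega(Y)=K+1-K/Y$ for $Y\leq1$ and $\omega(Y)=KY-K+1$ for $Y\geq1$. The pieces have the same value and slope at $1$, which gives admissibility. On the two pieces, $\omega(Y)-Y$ equals $-(1-Y)(K-Y)/Y\leq0$ and $(K-1)(Y-1)\geq0$. This gives item 1.

The increasing function $\omega$ vanishes at $\zeta$, and $\psi_K(\zeta)=\vartheta(\zeta)$. The function $\vartheta(\zeta)=2-\int_0^1\frac{du}{1-u+u\zeta}$ is strictly increasing and strictly concave, and its tangent at $\frac12$ is $2\gamma\zeta$. This gives item 2.

Item 3 follows from $(1+\xi)\ln(1+\xi)\geq\xi+\xi^2/2-\xi^3/6$. In item 4 the left side equals $(K+1)(w-1-\ln w)$, and $wG(w)<\frac12$ for the function $G$ in Lemma \ref{light}.
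\end{proof}

The next lemma treats $t+1$ vertices and records how much is lost for each unused edge.

\begin{lemma}\label{key}
Let $H$ be an $r$-graph on $[t+1]$ with $M-k$ edges, where $k\geq0$. Let $\y,a,b,c$ be as in Lemma \ref{end}, and put $s=a+b-1$. Then
\begin{align}
c^{-r}P_H(\y)&\leq T(1+ps)-\gamma b\min\{1,2a\}\,k&&\text{if }b\leq\tfrac12,\label{small}\\
c^{-r}P_H(\y)&<T(1+s/t)^r-\gamma bk&&\text{if }b>\tfrac12.\label{large}
\end{align}
If $\sum_vy_v=t$, then $P_H(\y)\leq T$, and equality implies that $H$ contains $K_t^r$.
\end{lemma}
\begin{proof}
Put $p_1=\frac{r-1}t$, $p_2=\frac{r-2}t$, and $N=\binom{t-1}{r-2}=\frac{pp_1}{1-p_1}T$. Then $H$ has $N+k$ non-edges. To prove \eqref{small} and \eqref{large}, we may assume $c=1$.

If $a=1$ and $b\leq\frac12$, then $\y=\hat\y$ by the equality case of the AM--GM inequality. Every $r$-set has weight at least $b$, so $P_H(\y)\leq\sigma_r(\y)-b(N+k)=T(1+ps)-bk$. In the other cases, put $\tau=2b-1$ and $\xi=p_1\tau$, and choose parameters as follows:
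$$\begin{array}{c|c|c|c|c}
\text{case}&\text{range}&\zeta&\kappa_1&\kappa_0=2\zeta\kappa_1\\\hline
\text{(i)}&a\leq1/2&1/2&2ab&2ab\\
\text{(ii)}&b\leq1/2<a<1&a&b&2ab\\
\text{(iii)}&b>1/2&a/(2b)&b(1+\xi)&a(1+\xi)
\end{array}$$
Let $K=\zeta/(1-\zeta)$ and
$$\phi_0(Y)=\kappa_0\psi_1(Y/\kappa_0),\qquad\phi_1(Y)=\kappa_1\psi_K(Y/\kappa_1),\qquad\theta=\kappa_1\vartheta(\zeta).$$
By Lemma \ref{psi}, both functions are admissible and at least $\max\{Y,\theta\}$. Also $\theta\geq\gamma b\min\{1,2a\}$.

Assign the value $\phi_1(y_f)$ to each $r$-set $f$ containing $t+1$, and $\phi_0(y_f)$ to each other $r$-set. The total is at least $P_H(\y)+\theta(N+k)$. It does not decrease when $\y$ is replaced by $\hat\y$. Indeed, under item 1 of Lemma \ref{end} we treat the two kinds of sets separately, and under item 2 we have $\phi_0=\phi_1$. Therefore
\begin{equation}\label{total}
P_H(\y)+\theta k\leq T\big((1-p)\phi_0(1)+p\phi_0(a)+p\phi_1(b)\big)+N(\phi_1(ab)-\theta).
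\end{equation}
In cases (i) and (ii) we have $\phi_0(1)=1$, $\phi_0(a)=a$, $\phi_1(b)=b$, and $\phi_1(ab)=\theta$. This proves \eqref{small}.

In case (iii), let $\delta=a-b$. Then $s=\tau+\delta$, $\delta\leq\frac{1-\tau}2$, and $K=\frac{b+\delta}{b-\delta}$. Since $b-\delta\geq\tau$, we have $\frac b{b-\delta}\leq\frac s\tau$. Lemma \ref{psi}, with $w=\frac{1+\xi}{2b}<1$, gives
\begin{align*}
\phi_0(1)-1\leq\phi_0(a)-a&\leq\frac{\xi^3}3,\\
\phi_1(b)-b&\leq\frac b{b-\delta}\Big(\delta\xi^2+\frac{b\xi^3}3\Big)\leq\frac s\tau\Big(\delta\xi^2+\frac{\xi^3}3\Big),\\
\phi_1(ab)-\theta&<\frac b{b-\delta}\cdot\frac{(\tau-\xi)^2}2\leq\frac{(1-p_1)^2s\tau}2.
\end{align*}
Note that $\frac23p_1^2\leq\frac12pp_1+\frac16pp_2$, because $4(r-1)^2\leq4r^2-5r$. Thus the right side of \eqref{total}, divided by $T$, exceeds $1+ps$ by less than
\begin{align*}
p_1s\tau\Big(\frac23p_1^2\tau+pp_1\delta+\frac{p(1-p_1)}2\Big)
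&\leq pp_1s\tau\Big(\frac{p_2\tau}6+p_1\Big(\frac\tau2+\delta\Big)+\frac{1-p_1}2\Big)\\
&\leq\frac{pp_1s^2}2+\frac{pp_1p_2s^3}6.
\end{align*}
These are the quadratic and cubic terms of $(1+s/t)^r$, and $s>0$. This proves \eqref{large}.

Now suppose $\sum_vy_v=t$, so that $c=(1+s/t)^{-1}$. By Bernoulli's inequality, $P_H(\y)\leq T$. Equality forces $b\leq\frac12$, $k=0$, and $s=0$. Then $c=1$ and $a=1-b\in[\frac12,1)$, and every non-edge must have been assigned exactly $\theta$. If $a>\frac12$, then $\phi_0\geq2\gamma ab>\theta$, so every non-edge contains $t+1$. If $a=b=\frac12$, then every non-edge has weight $\frac14$. Hence $\sigma_r(\y)=T+N/4=\sigma_r(\hat\y)$, so $\y=\hat\y$, and again every non-edge contains $t+1$. In both cases $[t]$ spans a clique.
\end{proof}

Moves can also be applied to the weights and the degrees at the same time. This handles nearly complete hypergraphs. The relevance of the sum of squared degrees here was observed in \cite{GLM2}, where the following lemma is proved for large $n$ and $N\geq r+2$.

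\begin{lemma}\label{dense}
Let $n>r$, and let $H$ be an $r$-graph on $[n]$ with $m=\binom nr-N$ edges, where $1\leq N\leq n-r+1$. Then $\lambda(H)\leq\lambda(C_{r,m})$.
\end{lemma}
\begin{proof}
The non-edges of $C_{r,m}$ in $[n]$ are $N$ sets that share $r-1$ vertices, so $C_{r,m}$ contains $K_{n-1}^r$. We may therefore assume that $N\geq2$ and that $H$ has an optimal vector with $x_1\geq\cdots\geq x_n>0$.

Take $N$ sets $f$ of size $r$ with the least $x_f$, breaking ties in favor of a larger sum of elements. This family is closed under replacing a vertex by a larger one. If it uses a vertex $v\leq n-r+1$, then it contains $\{u,n-r+2,\dots,n\}$ for all $v\leq u\leq n-r+1$. So it lies in the set $U$ of the last $N+r-1$ vertices. Two of its members share at most $r-1$ vertices, so its degree vector $\mathbf d\in[0,N]^U$ satisfies
\begin{equation}\label{deg}
\sum_vd_v=rN,\qquad\sum_vd_v^2\leq(r-1)N^2+N.
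\end{equation}
Define
$$\Phi(\y,\mathbf d)=\sigma_r(\y)-N\prod_{v\in U}y_v^{d_v/N}.$$
By the AM--GM inequality, $\Phi(\x,\mathbf d)\geq\lambda(H)$. Now consider all pairs $(\y,\mathbf d)$ such that $\y$ is positive with the same sum and product as $\x$, the real vector $\mathbf d\in[0,N]^U$ satisfies \eqref{deg}, and $\Phi(\y,\mathbf d)\geq\lambda(H)$. Choose one that maximizes $\sum_vd_v^3$.

We claim that no three vertices of $U$ satisfy $N>d_i\geq d_j>d_k$. Suppose otherwise. By rearrangement we may assume $y_i\leq y_j\leq y_k$. After subtracting its mean, a nonincreasing triple has the form
$$\rho\,\big(\cos(\tfrac\pi3-\varphi),\ \cos(\tfrac\pi3+\varphi),\ -\cos\varphi\big),\qquad\rho\geq0,\quad0\leq\varphi\leq\tfrac\pi3.$$
Let $(\rho,\varphi)$ and $(\rho',\varphi')$ describe the triples $(d_i,d_j,d_k)$ and $-(\ln y_i,\ln y_j,\ln y_k)$, with $\varphi'=\frac\pi3$ if $\rho'=0$. The centered triples have inner product $\frac32\rho\rho'\cos(\varphi-\varphi')$. Since $\rho>0$ and $\varphi<\frac\pi3$, we can increase $\varphi$ by a small $\epsilon$. This keeps $\mathbf d$ in $[0,N]^U$ and preserves \eqref{deg}. It increases $\sum_vd_v^3$, whose variable part is $-\frac34\rho^3\cos3\varphi$. A complete move on $y_i,y_j,y_k$ ends at the angle $\frac\pi3$. So by a move, if one is needed, we can change $\varphi'$ to $\min\{\varphi'+\epsilon,\frac\pi3\}$. By Lemma \ref{move}, neither $\rho'$ nor $\sigma_r(\y)$ decreases. As $|\varphi-\varphi'|$ does not increase, $\Phi$ does not decrease. This contradicts our choice and proves the claim.

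Thus $\mathbf d$ consists of $q$ entries equal to $N$, one entry less than $N$, and $N+r-2-q$ entries equal to the minimum $d_0$. By \eqref{deg}, $q\leq r-1$. If $q=r-1$, then \eqref{deg} forces the other $N$ entries to equal $1$. If $q\leq r-2$, then $d_0\geq1$, since otherwise
$$\sum_vd_v<(q+2)N+r-2-q\leq rN.$$
So $\mathbf d$ lies in the polytope $\{\mathbf d\in[1,N]^U:\sum_vd_v=rN\}$. The linear function $\sum_vd_v\ln y_v$ has its minimum over this polytope at a vertex $\mathbf d^*$. This vertex has $r-1$ entries equal to $N$, and it equals $1$ on a set $J$ of size $N$. We have $\Phi(\y,\mathbf d^*)\geq\lambda(H)$.

Finally, let $\y$ maximize $\Phi(\cdot,\mathbf d^*)$ over all nonnegative vectors with sum $1$, with $\sum_vy_v^2$ least possible. If a coordinate vanishes, then $\Phi\leq\lambda(K_{n-1}^r)\leq\lambda(C_{r,m})$. Otherwise take $u,v\in J$ and fix $y_u+y_v$. Then $\Phi$ is a convex function of $y_uy_v$. If $y_u\neq y_v$, this function has an interior maximum and is constant, and averaging $y_u$ and $y_v$ contradicts the choice of $\y$. So $\y$ is constant on $J$. Then $\Phi(\y,\mathbf d^*)=P_C(\y)$ for a copy $C$ of $C_{r,m}$, and the lemma follows.
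\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
An $r$-graph containing $K_t^r$ has Lagrangian at least $Tt^{-r}$. So it suffices to show that every critical pair $(H,\y)$ has $P=T$ and $K_t^r\subseteq H$. For $n\leq t$ this follows from Maclaurin's inequality and its equality case. For $n=t+1$ it follows from Lemma \ref{key}. We assume $n\geq t+2$ and derive a contradiction.

Cut $H$ at $S$ as in Section 2. The hypergraph $H-S$ has $t+1$ vertices and at most $M-|R|$ edges, and its edges have total weight $(1-\eta)P$. Apply Lemma \ref{key} to $H-S$ and $(y_1,\dots,y_{t+1})$. We obtain $a,b,c,s$ with
$$c(t+s)=t-\beta.$$

\medskip\noindent\textbf{Case 1: $b>\frac12$.} Divide \eqref{large} by $P(1+s/t)^r$. Since $P\geq T$,
\begin{equation}\label{caseone}
(1-\eta)\Big(1-\frac\beta t\Big)^{-r}+\gamma b\Big(1+\frac st\Big)^{-r}\frac{|R|}P<1.
\end{equation}
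By Lemma \ref{light}, we have $\eta\leq p\beta<\frac13$ and $ph\beta\leq p/(1+2p)^2\leq\frac18$. The first term of \eqref{caseone} is at least
$$(1-\eta)e^\eta\geq1-\frac{\eta^2}2-\frac{\eta^3}2\geq1-\frac23\eta^2.$$
Since $0<s\leq b$, we have $b(1+s/t)^{-r}\geq be^{-b}\geq\frac12e^{-1/2}$. By Lemma \ref{many}, the second term is at least
$$\frac{4\gamma e^{-1/2}}{e-\frac12}\,\eta^2>0.67\,\eta^2.$$
This contradicts \eqref{caseone}.

\medskip\noindent\textbf{Case 2: $b\leq\frac12$.} Dividing \eqref{small} by $P$ gives
\begin{equation}\label{casetwo}
(1-\eta)c^{-r}+\gamma b\min\{1,2a\}\frac{|R|}P\leq1+ps.
\end{equation}
Put $z=s+\beta$, so that $c^{-1}=1+\frac z{t-\beta}$, and let
$$\Delta=1+ps-(1-p\beta)c^{-r}.$$
By \eqref{casetwo}, $\Delta>0$. Bernoulli's inequality gives $\Delta\leq\frac{p(r-1)}{t-\beta}\beta z$. Hence $z>0$ and $c<1$. Keeping the quadratic term of $c^{-r}$ as well, we get
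\begin{equation}\label{delta}
0<\Delta\leq\frac{p(r-1)}{t-\beta}\Big(\beta z-\frac{(1-p\beta)z^2}2\Big)\leq p^2\beta z\Big(1-\frac{(1+p)z}2\Big).
\end{equation}
The last step uses $\frac{r-1}{t-\beta}\leq p$ and $1-p\beta\geq(1+p)\beta$, both of which follow from Lemma \ref{light}.

Let $u=\min\{1,1+s\}$ and $L=\min\{u,\frac{u^2}{2h}\}\in(0,1]$. We have $\min\{1,2a\}\geq u$. By Lemma \ref{end}, either $b=y_{t+1}/c\geq h$ or $b=\frac{1+s}2\geq\frac u2$. So $b\min\{1,2a\}\geq hL$. Since $\gamma/(e-\frac12)>\frac14$, Lemma \ref{many} and \eqref{casetwo} give
$$(1-\eta)c^{-r}+\frac{L\eta^2}{4p\beta}<1+ps.$$
The left side decreases in $\eta$ on $[0,p\beta]$. So we may replace $\eta$ by $p\beta$, which gives $Lp\beta/4<\Delta$. By \eqref{delta},
\begin{equation}\label{final}
L<Q:=4pz-2p(1+p)z^2.
\end{equation}

On the other hand, Lemma \ref{light} gives $h\leq\beta\leq\frac1{1+2p}$, and hence $2ph\leq\frac{2p}{1+2p}\leq1-\beta$. Using also $4p-1\leq3p$ and $1+s=(1-\beta)+z$, we obtain
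\begin{align*}
Q&\leq\frac{2p}{1+p}\leq1,\\
Q&\leq z+3pz-2p(1+p)z^2\leq z+\frac{9p}{8(1+p)}\leq z+\frac{2p}{1+2p}\leq1+s,\\
2hQ&\leq\frac{4p}{(1+p)(1+2p)}\leq1,\\
2hQ&\leq8phz\leq4(1-\beta)z\leq(1+s)^2.
\end{align*}
Together these say that $Q\leq L$, which contradicts \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Choose $n\geq4$ with $\binom{n-1}3\leq m<\binom n3$. If
$$m\leq\binom{n-1}3+\binom{n-2}2=\binom n3-(n-2),$$
then Theorem \ref{main} gives $\lambda(H)\leq\lambda(K_{n-1}^3)\leq\lambda(C_{3,m})$. Otherwise, by Theorem \ref{talbot} we may assume that $H$ has $n$ vertices. It then has fewer than $n-2$ non-edges, and Lemma \ref{dense} gives $\lambda(H)\leq\lambda(C_{3,m})$.
\end{proof}

\end{document}
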